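\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rems}{Remarks}

\newcommand{\Dim}{\operatorname{\mathbf{dim}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{/\!/}

\begin{document}

\title[Counting semistable self-dual representations]{Isotropic chains and the count of semistable self-dual quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Young's formula for the number of points over a finite field of the stack of semistable self-dual representations of a quiver with involution. The Harder-Narasimhan recursion and its inversion are replaced by one sign-reversing involution on chains of isotropic subrepresentations, and the homological theory of self-dual extensions by a count of block matrices. The wall-crossing formula for orientifold Donaldson-Thomas series is also recovered.
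\end{abstract}

\maketitle

\section*{Introduction}

Self-dual representations of a quiver, introduced by Derksen and Weyman \cite{DW}, are to ordinary representations what orthogonal and symplectic bundles are to vector bundles. The main result of Young's paper \cite{Y} is a closed formula for the number of semistable self-dual representations over a finite field, each weighted by the inverse order of its isometry group \cite[Theorem 3.4]{Y}. Suitably normalized, these numbers are the coefficients of the orientifold Donaldson-Thomas (DT) series. The formula is the counterpart of Reineke's for ordinary representations \cite{R} and of Laumon and Rapoport's for principal bundles over a curve \cite{LR}. The purpose of this paper is to prove it by linear algebra, for every quiver with involution, duality structure and compatible stability.

The proof in \cite{Y} has two halves. In the first, self-dual Harder-Narasimhan (HN) filtrations give a recursion in the Hall module. This is solved by inserting Reineke's solution of the ordinary recursion and proving a cancellation among coarsenings of tuples of dimension vectors. In the second half the solution is integrated. That step rests on an identity for self-dual Hall numbers \cite[Theorem 2.9]{Y2}, whose proof uses self-dual versions of Grothendieck's \textit{extensions panach\'ees}, and on the orders of the finite classical groups. Self-dual HN filtrations also underlie the later cohomological results of Franzen and Young \cite{FY} and the much more general motivic theory of Bu \cite{Bu}.

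We do not set up a recursion. Evaluated on a self-dual representation $M$, Young's solution is the signed number of chains of destabilizing isotropic subrepresentations of $M$, so the task is to pair off these chains when $M$ is unstable. Let $D \subset M$ be the smallest subrepresentation on which the stability $\theta$ (and not the slope) is maximal. Then $D$ is isotropic and intersecting with $D$ never decreases $\theta$. The pairing follows at once (Theorem \ref{thm:chains}). To integrate, we let the bilinear form vary together with the structure maps. Only general linear groups then act, discriminants play no role, and the identity for self-dual Hall numbers can be read off from a $3 \times 3$ block matrix (Proposition \ref{prop:int}). The resulting proof of the formula, Theorem \ref{thm:main}, quotes no result from the literature. Adding two standard facts about ordinary representations, we obtain the wall-crossing formula of \cite{Y} in Theorem \ref{thm:wall}.

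Several of the ideas have precedents. That destabilizing subobjects form a contractible complex is the basis of Orlik's work on period domains \cite{O}. The closest work is that of Gao and Xu \cite{GX}, who categorify Reineke's formula by means of destabilizing flags of ordinary representations. Their contraction adds the first step of the HN filtration to a subrepresentation, an operation which does not preserve isotropy. The subrepresentation $D$ is the torsion part for one of the torsion pairs studied by Baumann, Kamnitzer and Tingley \cite[\S 3]{BKT}, and our involution is a combinatorial form of Quillen's conical contraction of a poset \cite[\S 1]{Qu}. Describing filtered representations by block triangular matrices is standard; see \cite{R} and, for a fixed bilinear form, \cite[\S 2.1]{FY}. The counts of invertible symmetric and skew-symmetric matrices, which we reprove, are due to Carlitz \cite{C1}, \cite{C2} and MacWilliams \cite{M}. What is offered here is the use of intersection with $D$ to treat isotropic chains directly, together with a uniform matrix count for nodes and arrows. The theorems themselves are Young's.

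\subsection*{Notation}
The ground field is $k=\mathbb{F}_q$ with $q$ odd. Results of \cite{Y} are numbered as in the arXiv version whose introduction is unnumbered.

\section{Quivers with involution}

We fix the definitions, following \cite{Y}, and rewrite them in terms of bilinear forms.

\subsection{Self-dual representations}

Let $Q$ be a finite quiver with nodes $Q_0$ and arrows $Q_1$. Loops and cycles are allowed. For $c,c'$ in $\Lambda_Q^+=\mathbb{Z}_{\geq 0}Q_0$ put
\[
c \cdot c' = \sum_{i \in Q_0} c_i c'_i, \qquad \chi(c,c') = c \cdot c' - \sum_{(\alpha: i \to j) \in Q_1} c_i c'_j .
\]
With $(y)_n=\prod_{r=1}^n(1-y^r)$ and $(y)_c=\prod_i (y)_{c_i}$, the group $GL_c=\prod_i GL_{c_i}(k)$ has order $q^{c \cdot c}(q^{-1})_c$.

Let $\sigma$ be an involution of $Q$. It acts on $Q_0$ and $Q_1$, sends $\alpha: i \to j$ to $\sigma(\alpha): \sigma(j) \to \sigma(i)$ and fixes every arrow $i \to \sigma(i)$. Fix also a duality structure, that is, signs $s_i = s_{\sigma(i)}$ and $\tau_\alpha$ with $\tau_\alpha \tau_{\sigma(\alpha)}=s_i s_j$ for $\alpha: i \to j$.

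\begin{Def}
A self-dual representation is a representation $(M,m)$ with a non-degenerate bilinear form on $\bigoplus_i M_i$ which pairs $M_i$ only with $M_{\sigma(i)}$ and satisfies
\[
\langle x,y \rangle = s_i \langle y,x \rangle, \qquad \langle m_\alpha x, z \rangle = \tau_\alpha \langle x, m_{\sigma(\alpha)} z \rangle
\]
for all $x \in M_i$, $y \in M_{\sigma(i)}$, arrows $\alpha: i \to j$ and $z \in M_{\sigma(j)}$.
\end{Def}

Write $Aut_S(M)$ for the isometry group of $M$. The dimension vector $\Dim M$ belongs to the set $\Lambda_Q^{\sigma,+}$ of $\sigma$-invariant $d \in \Lambda_Q^+$ such that $d_i$ is even whenever $\sigma(i)=i$ and $s_i=-1$. (This parity condition is the one imposed in \cite[\S 2.2]{Y}. When it fails there is nothing to count.) Put $H(c)=c+\sigma(c)$.

The orthogonal of a subrepresentation $U \subset M$ is a subrepresentation, and
\begin{equation}
\label{eq:perp}
\Dim U^\perp = \Dim M - \sigma(\Dim U).
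\end{equation}
If $U \subset U^\perp$, then $U$ is called isotropic and $M \red U = U^\perp/U$ is again self-dual.

For $r=0,1$ write $Q_r = Q_r^+ \sqcup Q_r^\sigma \sqcup \sigma(Q_r^+)$, where $Q_r^\sigma$ is the fixed set. The self-dual Euler form is
\begin{multline*}
\mathcal{E}(c)=\sum_{i \in Q_0^{\sigma}} \frac{c_i(c_i -s_i)}{2} + \sum_{i \in Q_0^+} c_{\sigma(i)} c_i \\
- \sum_{(\alpha: \sigma(j) \to j) \in Q_1^{\sigma}} \frac{c_j(c_j + \tau_{\alpha} s_j)}{2} -\sum_{(\alpha: i \to j) \in Q_1^+} c_{\sigma(i)} c_j.
\end{multline*}

\subsection{Gram matrices}
\label{sec:gram}

Call the elements of $Q_0 \sqcup Q_1$ edges, regarding a node $i$ as an edge $i \to i$ with $m_i=\mathrm{id}$ and $\tau_i=1$. For an edge $a: i \to j$ put $\epsilon_a=s_i\tau_a$, so that $\epsilon_{\sigma(a)}=\epsilon_a$. A self-dual representation with underlying $Q_0$-graded space $V$ gives bilinear forms
\[
b_a: V_i \times V_{\sigma(j)} \to k, \qquad b_a(x,y)=\langle m_a x,y \rangle,
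\]
and the two identities in the definition become the single condition
\begin{equation}
\label{eq:sym}
b_{\sigma(a)}(y,x)=\epsilon_a b_a(x,y).
\end{equation}
Conversely, if the forms at the nodes are non-degenerate, then $b_\alpha(x,y)=b_j(m_\alpha x,y)$ determines $m_\alpha$. Thus \emph{a self-dual structure on $V$ is a family $(b_a)$ satisfying \eqref{eq:sym} with $b_i$ non-degenerate for every node $i$.}

On a graded space of dimension vector $\sigma(c)$, all families satisfying \eqref{eq:sym}, degenerate or not, form a vector space of dimension
\[
\nu(c)=\sum_{(a: i \to j) \in Q_0^+ \sqcup Q_1^+} c_{\sigma(i)}c_j + \sum_{(a: \sigma(j) \to j) \in Q_0^\sigma \sqcup Q_1^\sigma} \frac{c_j(c_j+\epsilon_a)}{2}.
\]
In this notation the definitions of the two Euler forms read
\begin{equation}
\label{eq:euler}
\mathcal{E}(c)=c \cdot \sigma(c)-\nu(c), \qquad \chi(e,c)=2\, e \cdot c-\sum_{\text{edges } i \to j} e_i c_j.
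\end{equation}

\section{Chains of destabilizing subrepresentations}

In this section we express semistability as an alternating sum.

\subsection{Maximizing the stability}

Fix a $\sigma$-compatible stability, that is, a homomorphism $\theta: \mathbb{Z}Q_0 \to \mathbb{Z}$ with $\theta \circ \sigma=-\theta$. Write $\theta(U)=\theta(\Dim U)$. The slope $\mu(U)=\theta(U)/\dim U$ of a non-zero representation has the same sign as $\theta(U)$, and $\theta(M)=0$ if $M$ is self-dual.

\begin{Def}
Let $\mathcal{P}(M)$ be the set of isotropic subrepresentations $U$ of a self-dual representation $M$ with $\theta(U)>0$. Then $M$ is semistable if $\mathcal{P}(M)$ is empty.
\end{Def}

Among all subrepresentations of $M$, isotropic or not, consider those on which $\theta$ is maximal, and let $D$ be one of least dimension.

\begin{Lem}
\label{lem:D}
Every subrepresentation $U \subset M$ satisfies $\theta(U \cap D) \geq \theta(U)$. If $\theta(U)=\theta(D)$, then $D \subset U$. In particular, $D$ is isotropic.
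\end{Lem}

\begin{proof}
We have $\theta(U \cap D)-\theta(U)=\theta(D)-\theta(U+D) \geq 0$. If $\theta(U)$ is maximal, then so is $\theta(U \cap D)$, whence $U \cap D=D$. By equation \eqref{eq:perp} this applies to $U=D^\perp$.
\end{proof}

\subsection{A sign-reversing involution}

A chain is a subset of $\mathcal{P}(M)$, possibly empty, which is totally ordered by inclusion.

\begin{Thm}
\label{thm:chains}
For every self-dual representation $M$,
\[
\sum_{\text{chains } C \subset \mathcal{P}(M)} (-1)^{\# C} = \begin{cases} 1 & \text{if $M$ is semistable,} \\ 0 & \text{otherwise.} \end{cases}
\]
\end{Thm}

\begin{proof}
If $M$ is semistable, then the only chain is the empty one. Otherwise $\theta(D)>0$, so $D \in \mathcal{P}(M)$ and $D \neq M$. Given a chain $C$, let $W$ be the smallest member of $C \cup \{M\}$ not contained in $D$. Then $W \cap D \in \mathcal{P}(M)$: this is clear if $W=M$, and follows from Lemma \ref{lem:D} if $W \in C$. The members of $C$ smaller than $W$ are contained in $W \cap D$, and the others contain it. We therefore get a new chain by removing $W \cap D$ from $C$ if it is present and inserting it if it is absent. Since $W \cap D \subset D$, the new chain has the same $W$. The operation is thus an involution, and it changes the parity of $\# C$.
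\end{proof}

\begin{Rems}
\begin{enumerate}
\item The ordinary contraction $U \mapsto U+A$ of \cite[\S 1.2]{GX}, with $A$ the first step of the HN filtration, is not available here. Take two nodes $\pm 1$ exchanged by $\sigma$, no arrows, $\theta_{\pm 1}=\pm 1$ and $\dim M_1=3$. Then $A=M_1$. The sum $U$ of a plane in $M_1$ and its annihilator in $M_{-1}$ lies in $\mathcal{P}(M)$, but $U+A$ is not isotropic.
\item Lemma \ref{lem:D} holds equally over $\overline{k}$ and shows that $D$ is unique. Hence the subrepresentation $D$ of $M \otimes_k \overline{k}$ is Galois invariant and descends to $k$. It follows that $M$ is semistable exactly when $M \otimes_k \overline{k}$ is, so the objects counted below are the $k$-points of the semistable stack.
\end{enumerate}
\end{Rems}

\section{Orientifold Donaldson-Thomas series}

We now sum Theorem \ref{thm:chains} over all $M$ of a given dimension vector.

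\subsection{Integration}

Let $f$ be a $\mathbb{Q}$-valued function on isomorphism classes of representations of dimension vector $c \in \Lambda_Q^+$, and let $g$ be a $\mathbb{Q}$-valued function on isometry classes of self-dual representations of dimension vector $e \in \Lambda_Q^{\sigma,+}$. Put
\[
\int f=\sum_{[U]} \frac{f(U)}{\# Aut(U)}, \qquad \int g=\sum_{[M]} \frac{g(M)}{\# Aut_S(M)}.
\]
By the orbit-stabilizer theorem, $\# GL_c \cdot \int f$ is the sum of $f$ over all representations on a fixed graded space. Likewise $\# GL_e \cdot \int g$ is the sum of $g$ over all self-dual structures, in the sense of Section \ref{sec:gram}, on a fixed graded space.

The Hall module product of $f$ and $g$ is the function in dimension $H(c)+e$ given by
\[
(f \star g)(M)=\sum_{\substack{U \subset M \text{ isotropic} \\ \Dim U=c}} f(U)\, g(M \red U).
\]
The next statement is equivalent to \cite[Theorem 3.1]{Y}. It is the case of quivers in \cite[Theorem 2.9]{Y2}, which treats general hereditary categories.

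\begin{Prop}
\label{prop:int}
We have $\displaystyle \int f \star g=q^{-\chi(e,c)-\mathcal{E}(c)} \int f \int g$.
\end{Prop}

\begin{proof}
Fix a graded space $V=U \oplus E \oplus W$ with summands of dimension vectors $c$, $e$ and $\sigma(c)$. The number $\# GL(V) \cdot \int f \star g$ is a sum over pairs consisting of a self-dual structure on $V$ and an isotropic subrepresentation $U'$ of dimension vector $c$. Each pair gives a flag $U' \subset U'^{\perp}$ of graded subspaces of dimension vectors $c$ and $c+e$. The group $GL(V)$ of graded automorphisms is transitive on such flags, and the stabilizer $P$ of $U \subset U \oplus E$ has order
\[
\# P=q^{2e \cdot c+c \cdot \sigma(c)}\, (\# GL_c)^2\, \# GL_e.
\]
Hence $\# P \cdot \int f \star g$ is the sum of $f(U)g(V \red U)$ over the self-dual structures for which $U$ is a subrepresentation and $U^\perp=U \oplus E$.

These are exactly the self-dual structures in which, for every edge $a: i \to j$, the matrix of $b_a$ has the form
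\[
b_a=\begin{pmatrix} 0 & 0 & X_a \\ 0 & B_a & Y_a \\ \epsilon_a X_{\sigma(a)}^T & \epsilon_a Y_{\sigma(a)}^T & Z_a \end{pmatrix},
\]
with rows indexed by $U_i,E_i,W_i$ and columns by $U_{\sigma(j)},E_{\sigma(j)},W_{\sigma(j)}$. Indeed, at the nodes the zeros in the first row say that $U^\perp=U \oplus E$. At an arrow they then say that $m_a(U_i) \subset U^{\perp\perp}=U$. The remaining zero and the two transposed blocks are forced by \eqref{eq:sym}. What is left of \eqref{eq:sym} is the same condition on the families $B$ and $Z$. Finally, the $b_i$ are all non-degenerate if and only if the square matrices $X_i$ and $B_i$ are all invertible.

The four families can therefore be chosen independently:
\begin{itemize}
\item $B$ is any self-dual structure on $E$. It is that of $V \red U$.
\item $X$ amounts to invertible matrices $X_i$, in $\# GL_c$ ways, together with any representation on $U$. The latter is determined by $X_\alpha(x,w)=X_j(m_\alpha x,w)$.
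\item $Y$ is arbitrary, with $e_i c_j$ entries for each edge $i \to j$.
\item $Z$ is any of the $q^{\nu(c)}$ families on $W$ satisfying \eqref{eq:sym}.
\end{itemize}
Consequently
\[
\# P \cdot \int f \star g=q^{\nu(c)+\sum_{\text{edges } i \to j} e_i c_j}\, \# GL_c \left( \# GL_c \int f \right) \left( \# GL_e \int g \right).
\]
Divide by $\# P$ and use \eqref{eq:euler}.
\end{proof}

\subsection{The semistable count}

Let $\one_c$ and $\one^\sigma_e$ be the constant functions $1$ on ordinary and self-dual representations of the indicated dimension vectors. For $d^\bullet=(d^1,\dots,d^n) \in (\Lambda_Q^+)^n$, the Hall product $\one_{d^1} \cdots \one_{d^n}$ is the function whose value on $U$ is the number of filtrations $0=U^0 \subset \cdots \subset U^n=U$ by subrepresentations with $\Dim U^r/U^{r-1}=d^r$. Put
\[
\chi(d^\bullet)=\sum_{r<t} \chi(d^t,d^r), \qquad (y)^\sigma_e=\prod_{i \in Q_0^\sigma} (y^2)_{\lfloor e_i/2 \rfloor} \prod_{i \in Q_0^+} (y)_{e_i}.
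\]

\begin{Lem}
\label{lem:mass}
For $d^\bullet \in (\Lambda_Q^+)^n$ and $e \in \Lambda_Q^{\sigma,+}$,
\[
\int \one_{d^1} \cdots \one_{d^n}=q^{-\chi(d^\bullet)} \prod_{r=1}^n \frac{q^{-\chi(d^r,d^r)}}{(q^{-1})_{d^r}}, \qquad \int \one^\sigma_e=\frac{q^{-\mathcal{E}(e)}}{(q^{-1})^\sigma_e}.
\]
\end{Lem}

\begin{proof}
Fix a flag of graded spaces of type $d^\bullet$. By transitivity on such flags, the first integral is the number of representations preserving the flag divided by the order of its stabilizer. Both consist of block triangular matrices, and the quotient is
\[
\frac{q^{\sum_{r \leq t} \sum_{\alpha: i \to j} d^t_i d^r_j}}{q^{\sum_{r \leq t} d^t \cdot d^r} \prod_r (q^{-1})_{d^r}},
\]
as claimed.

For the second, let $p_l$ be the proportion of invertible matrices among the symmetric $l \times l$ matrices or, for $l$ even, among the skew-symmetric ones. An invertible matrix has non-zero first row. If the $(1,1)$ entry is non-zero, it is an invertible block of size one. If instead the first non-zero entry of the row is in column $j>1$, the principal block on $\{1,j\}$ is invertible. Once the rows and columns through the block are fixed, its Schur complement runs once through all (skew-)symmetric matrices of size $l-1$ or $l-2$. So for $l \geq 2$ we have, in the symmetric and skew-symmetric cases respectively,
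\[
p_l=(1-q^{-1})p_{l-1}+q^{-1}(1-q^{1-l})p_{l-2}, \qquad p_l=(1-q^{1-l})p_{l-2}.
\]
As $p_0=1$ and, in the symmetric case, $p_1=1-q^{-1}$, induction gives in both cases
\[
p_l=\prod_{r \leq l,\ r \text{ odd}} (1-q^{-r})=\frac{(q^{-1})_l}{(q^{-2})_{\lfloor l/2 \rfloor}}.
\]
By Section \ref{sec:gram}, a graded space of dimension vector $e$ carries
\[
q^{\nu(e)} \prod_{i \in Q_0^+} (q^{-1})_{e_i} \prod_{i \in Q_0^\sigma} p_{e_i}
\]
self-dual structures. Divide by $\# GL_e=q^{e \cdot e}(q^{-1})_e$ and use \eqref{eq:euler}.
\end{proof}

Let $\one_d^{\sigma,\theta}$ be the characteristic function of the semistable self-dual representations of dimension vector $d$. The orientifold DT series is $A^{\sigma,\theta}=\sum_d A_d^{\sigma,\theta}$, where
\[
A_d^{\sigma,\theta}=q^{\frac{1}{2}\mathcal{E}(d)} \left( \int \one_d^{\sigma,\theta} \right) \xi_d
\]
and the $\xi_d$, $d \in \Lambda_Q^{\sigma,+}$, are formal symbols. We can now prove the main theorem.

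\begin{Thm}[{\cite[Theorem 3.4]{Y}}]
\label{thm:main}
Let $\theta$ be a $\sigma$-compatible stability and $d \in \Lambda_Q^{\sigma,+}$. Then $A_d^{\sigma,\theta}$ is $\xi_d$ times
\[
q^{\frac{1}{2}\mathcal{E}(d)} \sum_{(d^\bullet;d^\infty)} (-1)^n q^{-\chi(d^\bullet)-\chi(d^\infty,c)-\mathcal{E}(c)} \left( \prod_{r=1}^n \frac{q^{-\chi(d^r,d^r)}}{(q^{-1})_{d^r}} \right) \frac{q^{-\mathcal{E}(d^\infty)}}{(q^{-1})^\sigma_{d^\infty}}.
\]
Here $c=d^1+\cdots+d^n$, and the sum is over $n \geq 0$, non-zero $d^1,\dots,d^n \in \Lambda_Q^+$ and $d^\infty \in \Lambda_Q^{\sigma,+}$ such that
\[
H(c)+d^\infty=d, \qquad \mu(d^1+\cdots+d^r)>0 \quad (1 \leq r \leq n).
\]
In particular, one rational function of $q^{\frac{1}{2}}$ with integer coefficients gives this number for all odd prime powers $q$.
\end{Thm}

\begin{proof}
Let $\Dim M=d$. Sort the chains $U^1 \subsetneq \cdots \subsetneq U^n$ in $\mathcal{P}(M)$ according to $d^r=\Dim U^r/U^{r-1}$ and $d^\infty=\Dim M \red U^n$, where $U^0=0$. The conditions $\theta(U^r)>0$ are the inequalities in the statement. Theorem \ref{thm:chains} therefore says that
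\begin{equation}
\label{eq:hall}
\one_d^{\sigma,\theta}=\sum_{(d^\bullet;d^\infty)} (-1)^n\, (\one_{d^1} \cdots \one_{d^n}) \star \one^\sigma_{d^\infty}.
\end{equation}
Integrating with Proposition \ref{prop:int} and Lemma \ref{lem:mass} gives the formula. Its range of summation is finite and independent of $q$, which gives the last assertion.
\end{proof}

Equation \eqref{eq:hall} is the Hall module identity \cite[Theorem 3.3]{Y}, which has thus been proved as well.

\begin{Ex}
Take the quiver $\alpha: -1 \to 1$ with $\sigma(i)=-i$, $s=\tau=-1$, $\theta_i=-i$ and $d=(2,2)$. A self-dual representation is a plane with a symmetric form $b_\alpha$, and $\mathcal{P}(M)$ is the set of non-zero subspaces of the radical of $b_\alpha$. For $b_\alpha=0$, Theorem \ref{thm:chains} reads $1-(q+2)+(q+1)=0$. The sum in Theorem \ref{thm:main} has four terms, with $d^\bullet$ equal to $\varnothing$, $((1,0))$, $((2,0))$ and $((1,0),(1,0))$. Multiplied by $\# GL_2(k)$ they give
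\[
q^3-q(q+1)-1+(q+1)=q^3-q^2,
\]
which is the number of non-degenerate symmetric forms on $k^2$.
\end{Ex}

\subsection{Wall-crossing}

Let $\hat{\mathbb{T}}_Q$ be the algebra of formal series in symbols $x_c$, $c \in \Lambda_Q^+$, with $x_c x_{c'}=q^{\frac{1}{2}(\chi(c,c')-\chi(c',c))} x_{c+c'}$. It acts on series in the $\xi_e$ by\footnote{In the version of \cite{Y} that we cite, the term $\mathcal{E}(\sigma(c))-\mathcal{E}(c)$ is printed as $\tilde{\mathcal{E}}(e)$, which is identically zero. The exponent given here is the one forced by \cite[Theorem 3.1]{Y}.}
\[
x_c \star \xi_e=q^{\frac{1}{2}(\chi(c,e)-\chi(e,c)+\mathcal{E}(\sigma(c))-\mathcal{E}(c))}\, \xi_{H(c)+e}.
\]
For $f$ and $g$ as before put $I(f)=q^{\frac{1}{2}\chi(c,c)} (\int f)\, x_c$ and $I(g)=q^{\frac{1}{2}\mathcal{E}(e)} (\int g)\, \xi_e$, and extend to formal sums over dimension vectors. Expanding the definition of $\mathcal{E}$ gives
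\[
\mathcal{E}(H(c)+e)=\mathcal{E}(c)+\mathcal{E}(\sigma(c))+\mathcal{E}(e)+\chi(c,c)+\chi(c,e)+\chi(e,c),
\]
so Proposition \ref{prop:int} becomes $I(f \star g)=I(f) \star I(g)$.

An ordinary representation is semistable if no non-zero subrepresentation has larger slope. Let $\one_\mu^\theta$ be the characteristic function of the semistable representations of slope $\mu$, including zero, and put $A_\mu^\theta=I(\one_\mu^\theta)$. We use two facts about ordinary representations. First, each has a unique HN filtration, that is, a filtration with semistable subquotients of strictly decreasing slope \cite[Proposition 2.5]{R}. Second, $I(ff')=I(f)I(f')$ for the Hall product $(ff')(U)=\sum_{U' \subset U} f(U')f'(U/U')$ \cite[Lemma 6.1]{R}.

\begin{Thm}[{\cite[Theorem 3.5]{Y}}]
\label{thm:wall}
With the product taken in order of decreasing slope, the series $\big( \prod_{\mu \in \mathbb{Q}_{>0}} A_\mu^\theta \big) \star A^{\sigma,\theta}$ does not depend on the $\sigma$-compatible stability $\theta$.
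\end{Thm}

\begin{proof}
Call $U$ positive if $\theta(U')<\theta(U)$ for all subrepresentations $U' \subsetneq U$. This holds if and only if all HN slopes of $U$ are positive, because the last HN subquotient is a quotient of $U$, while every quotient of $U$ is filtered by quotients of the HN subquotients. Hence $\prod_{\mu>0} \one_\mu^\theta$ is the characteristic function of the positive representations.

We claim that $D$ is the only positive isotropic subrepresentation $U \subset M$ with $M \red U$ semistable. By Lemma \ref{lem:D} it is positive and isotropic. An element of $\mathcal{P}(M \red D)$ would lift to a subrepresentation on which $\theta$ exceeds $\theta(D)$, so $M \red D$ is semistable. Now let $U$ be any such subrepresentation. Positivity and $\theta(U \cap D) \geq \theta(U)$ force $U \subset D$. Then $D \subset D^\perp \subset U^\perp$, so $D/U$ is isotropic in $M \red U$ and $\theta(D) \leq \theta(U)$. By Lemma \ref{lem:D}, $U=D$.

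The claim says that $\big( \prod_{\mu>0} \one_\mu^\theta \big) \star \sum_e \one_e^{\sigma,\theta}=\sum_d \one_d^\sigma$. The right-hand side does not involve $\theta$, and applying $I$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, Affine Mirkovi\'c-Vilonen polytopes, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 120 (2014); arXiv:1110.3661.

\bibitem{Bu} C.~Bu, Orthosymplectic Donaldson-Thomas theory, arXiv:2503.20667.

\bibitem{C1} L.~Carlitz, Representations by quadratic forms in a finite field, \emph{Duke Math. J.} 21 (1954).

\bibitem{C2} L.~Carlitz, Representations by skew forms in a finite field, \emph{Arch. Math.} 5 (1954).

\bibitem{DW} H.~Derksen and J.~Weyman, Generalized quivers associated to reductive groups, \emph{Colloq. Math.} 94 (2002).

\bibitem{FY} H.~Franzen and M.\,B.~Young, Cohomological orientifold Donaldson-Thomas invariants as Chow groups, \emph{Selecta Math.} 24 (2018); arXiv:1605.06596.

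\bibitem{GX} W.~Gao and F.~Xu, Categorical Reineke inversion and projective resolutions over KLR algebras, arXiv:2612.45981.

\bibitem{LR} G.~Laumon and M.~Rapoport, The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve, \emph{Internat. J. Math.} 7 (1996); arXiv:alg-geom/9503006.

\bibitem{M} J.~MacWilliams, Orthogonal matrices over finite fields, \emph{Amer. Math. Monthly} 76 (1969).

\bibitem{O} S.~Orlik, Kohomologie von Periodenbereichen \"uber endlichen K\"orpern, \emph{J. Reine Angew. Math.} 528 (2000); arXiv:math/9907098.

\bibitem{Qu} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978).

\bibitem{R} M.~Reineke, The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli, \emph{Invent. Math.} 152 (2003); arXiv:math/0204059.

\bibitem{Y} M.\,B.~Young, Self-dual quiver moduli and orientifold Donaldson-Thomas invariants, \emph{Commun. Number Theory Phys.} 9 (2015); arXiv:1408.4888.

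\bibitem{Y2} M.\,B.~Young, The Hall module of an exact category with duality, \emph{J. Algebra} 446 (2016); arXiv:1212.0531.

\end{thebibliography}

\end{document}
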